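\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}
\title[Rough equations with arbitrary delay]{Rough differential equations with arbitrary delay: Optimal a priori bounds and random dynamics for Hurst parameter $H>\frac14$}
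\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rough paths, stochastic functional differential equations, fractional Brownian motion, random dynamical systems, invariant manifolds}
\subjclass[2020]{60L20, 34K50, 37H15, 60G22}

\begin{abstract}
We study differential equations whose drift and diffusion coefficient are nonlinear functionals of the past, driven by a $\gamma$-H\"older rough path with arbitrary $\gamma\in(0,\frac12]$. We prove global well-posedness for diffusion coefficients of class $C_b^\kappa$, $\kappa>1/\gamma$; for $\gamma\le\frac13$ their derivatives are required to be measures. The solution and the logarithm of its derivative are bounded by an explicit expression of polynomial growth. Its exponents and the threshold for $\kappa$ are optimal. For fractional Brownian motion with $H>\frac14$, we lift the noise for all delays simultaneously and find a sharp condition under which delays may accumulate at zero. The equation then generates a random dynamical system with a Lyapunov spectrum and with stable, unstable, and center manifolds.
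\end{abstract}
\maketitle

\section*{Introduction}

A stochastic functional differential equation describes a noisy system whose coefficients depend on its recent history. Writing $y_{[t]}(a)=y_{t-a}$ for $0\le a\le r$, it takes the form
\begin{equation}\label{eq}
\d y_t=F(y_{[t]})\,\d t+\sum_{i=1}^dG_i(y_{[t]})\,\d X^i_t,\qquad y=\xi\ \text{ on }[-r,0].
\end{equation}
For a Brownian motion $X$, It\^o calculus solves \eqref{eq} for one initial condition at a time, but the solutions need not form a continuous semiflow on the space of continuous paths \cite{Moh86}. The dynamical theory of Mohammed and Scheutzow \cite{MS03,MS04} therefore concerns a class of \emph{regular} equations, which excludes point delays in $G$. \smallskip

Rough paths give access to point delays. Neuenkirch, Nourdin, and Tindel \cite{NNT08} solved equations with finitely many of them and bounded coefficients for a fractional Brownian motion (fBm) with Hurst parameter $H>\frac13$. Tindel and Torrecilla \cite{TT12} reached $H>\frac14$. Distributed delays were treated for $H>\frac12$ in \cite{LT12}, and other approaches to path dependence appear in \cite{Bai13,Ana23}. Kwossek, Neuenkirch, and Pr\"omel \cite{KNP24} proved well-posedness for $p$-rough paths, $2<p<3$, under abstract conditions on a coefficient that preserves the paths controlled by a finite-dimensional driver, and applied this to constant and variable delays. Random dynamical systems (RDS) for Brownian equations with a point delay were constructed in \cite{GVRS22,GVR21}. \smallskip

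The work closest to ours is that of Ghani Varzaneh and Riedel \cite{GVR24}. For $\gamma>\frac13$, a linear path dependent drift, point delays in $G$, and $G\in C_b^4$, they prove well-posedness and a polynomial a priori bound of unspecified degree. From this they derive an RDS and invariant manifolds for fBm with $H>\frac13$. They also express the belief that $C_b^3$ should suffice. We confirm this, and we remove the restrictions on $\gamma$, on the form of the drift, and on the type of delay. Our contributions are the following.

\begin{itemize}
\item For every $\gamma=1/p\le\frac12$, every $F$ of linear growth that is Lipschitz on bounded sets, and every $G\in C_b^\kappa$ with $\kappa>p$, equation \eqref{eq} has a unique global solution (Theorem \ref{main}). For $\gamma>\frac13$, the functional $G$ is otherwise arbitrary. For $\gamma\le\frac13$, its derivatives have to be measures. This includes $G(\phi)=g(\int\phi\,\d\pi_1,\dots,\int\phi\,\d\pi_k)$ with any finite signed measures $\pi_j$.
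\item The controlled norm of the solution is at most a constant times
\[
\|\xi\|_\infty+(1+\sn\xi)^{p-1}(1+\|\X\|)^p,
\]
where $\sn\xi$ is the controlled seminorm of $\xi$ and $\|\X\|$ is the homogeneous rough path norm. For differentiable $F$, the same bound holds for the logarithm of the derivative with respect to $\xi$. Neither exponent can be lowered, and $\kappa<p$ is impossible (Proposition \ref{opt}).
\item For $\frac14<H\le\frac12$, we lift the fBm for all delays in $[0,r]$ at once (Theorem \ref{lift}). Smooth approximations of the equation converge if the delay measures integrate $a^{2H-1}$ over $(0,r]$. With an explicit counterterm, they converge for all finite delay measures. Both the integrability condition and $H>\frac14$ are sharp (Proposition \ref{optH}).
\item The solutions form a compact differentiable cocycle, which is conjugate to a cocycle on one fixed separable Banach space. Lyapunov exponents and invariant manifolds exist around stationary points with a finite moment of order greater than $p-1$ (Section \ref{sec:RDS}). For $H=\frac12$, this covers It\^o equations with any diffusion functional in $C_b^{2+\eps}$, regular or not.
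\end{itemize}

Two questions remain open. We do not treat the endpoint $\kappa=p$. For $\gamma\le\frac13$, we show that the hypothesis on the derivatives of $G$ cannot be dropped from the deterministic theorem, but we do not know whether it is needed for fBm. \smallskip

Several of our tools are adapted from elsewhere. The trees are Gubinelli's \cite{Gub10}, with delays attached to the edges, and the composition estimate follows the pattern of \cite[Section 4.2]{Hai14}. The counterterm is a translation of a rough path in the spirit of \cite{BCFP19}. The threshold $\frac14$ goes back to Coutin and Qian \cite{CQ02}, and our example for $\kappa<p$ is a variant of Davie's \cite{Dav08}. That controlled paths form a trivial bundle was shown for finite alphabets in \cite{GVRST22}; we use Ciesielski's expansion \cite{Cie60} for this. Three further ingredients are needed. The Gubinelli derivatives take values in spaces of measures. The noise is split at time zero, which absorbs a jump of the Gubinelli derivative that a continuum of delays would otherwise spread over a whole interval. Finally, one contraction in a rescaled norm replaces the flow decomposition of \cite{GVR24}. \smallskip

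Section \ref{sec:prelim} sets up delayed rough paths and defines solutions. Section \ref{sec:fbm} constructs the lift of the fBm. The main theorem is proved in Section \ref{sec:wp}, and its dynamical consequences in Section \ref{sec:RDS}. Section \ref{sec:opt} contains the counterexamples, and the appendix proves three technical lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation and basic definitions}
\begin{itemize}
\item We fix $r>0$, a compact set $K\subset[0,r]$ of delays allowed in $G$, and a Borel weight $w\colon K\to[1,\infty)$. We also fix $\gamma\in(0,\frac12]$, put $p=1/\gamma$ and $N=\lfloor p\rfloor$, and choose $q,\kappa$ with
\[
p-1<q<\kappa-1\le N,\qquad \vartheta:=\kappa-1-q.
\]
Thus any $\kappa\in(p,N+1]$ is allowed, and $N-1<q<N$. Increments are written $X_{s,t}=X_t-X_s$.
\item $\mathcal M_k$ is the space of $k$-linear maps from $C(K,\R^n)$ to a Euclidean space that are given by a tensor-valued measure $m$ on $K^k$, with finite norm $\int w(a_1)\cdots w(a_k)\,|m|(\d a)$.
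\item Trees and forests over a finite alphabet, at first $\{1,\dots,d\}$, are defined recursively. A \emph{forest} is a word $f=(a_1,\tau_1)\cdots(a_k,\tau_k)$ with delays $a_j\in K$ and trees $\tau_j$. The empty forest is $\one$. A \emph{tree} $\tau=[f]_i$ is obtained by attaching $f$ to a root with letter $i$, and $\bullet_i=[\one]_i$. The degree $|\cdot|$ counts vertices, and all trees have degree at most $N$. The weight $w(\tau)$ or $w(f)$ is the product of $w(a)$ over all delays that occur. The \emph{offset} of a vertex is the sum of the delays between it and the root; in a forest it includes $a_j$. At base time $t$, the \emph{time of a vertex} is $t$ minus its offset.
\item Trees and forests of a given degree form finite unions of powers of $K$. Let $\mathcal T$ be the direct sum of $\R\one$ and the spaces of signed measures on trees of each degree, normed by $|u|=\int w\,\d|u|$. Define $\mathcal F$ in the same way for forests. Concatenation makes $\mathcal F$ an algebra. Define $S_a\colon\mathcal T\to\mathcal F$ by $S_a\one=\one$ and $S_a\tau=(a,\tau)$.
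\item We write $u^{(m)}$ for the component of degree $m$, $\tilde u=u-u^{(0)}\one$, $\Pi_\nu$ for the projection onto degrees $<\nu$, and $\Pi=\Pi_N$. The norms $|u|_h=\sum_mh^m|u^{(m)}|$ satisfy
\[
|uu'|_h\le|u|_h|u'|_h,\qquad |S_au|_h\le w(a)|u|_h,\qquad |[u]_i|_h=h|u|_h.
\]
Vector-valued objects are treated componentwise. Only degrees up to $N^2$ will occur.
\end{itemize}

\subsection{Basic properties of rough delay equations}
\begin{assumption}\label{ass}
\begin{itemize}
\item $F\colon C([0,r],\R^n)\to\R^n$ is Lipschitz on bounded sets, and $|F(\phi)|\le L(1+\|\phi\|_\infty)$ with $L\ge1$.
\item $G=(G_1,\dots,G_d)\colon C(K,\R^n)\to\R^{n\times d}$ is $N-1$ times Fr\'echet differentiable. For $0\le k<N$, $D^kG$ is a bounded map into $\mathcal M_k$. The map $D^{N-1}G\colon C(K,\R^n)\to\mathcal M_{N-1}$ has a bounded, $(\kappa-N)$-H\"older continuous derivative.
\end{itemize}
\end{assumption}

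For $N=2$ and $w=1$, the Riesz representation theorem shows that the second condition simply says $G\in C_b^\kappa$. For every $N$, it holds for $G(\phi)=g(\int\phi\,\d\pi_1,\dots,\int\phi\,\d\pi_k)$ if $g\in C_b^\kappa$ and $\int w\,\d|\pi_j|<\infty$.

Given numbers $X^\tau_{s,t}$, $s\le t$, which are Borel in $\tau$, write $X_{s,t}(u)=\int X_{s,t}^\tau\,u(\d\tau)$. Define $\Gamma_{ts}$ recursively by $\Gamma_{ts}\one=\one$ and
\[
\Gamma_{ts}[f]_i=X_{s,t}^{[f]_i}\one+[\Gamma_{ts}f]_i,\qquad
\Gamma_{ts}\big((a_1,\tau_1)\cdots(a_k,\tau_k)\big)=\prod_jS_{a_j}\Gamma_{t-a_j,s-a_j}\tau_j,
\]
and extend it to measures by integration. Each term of $\Gamma_{ts}\tau$ arises by removing some subtrees and multiplying by their $X$-values on $[s,t]$, shifted by their offsets.

\begin{definition}
The family $\X=(X^\tau_{s,t})$ is a \emph{delayed $\gamma$-rough path} if Chen's relation
\begin{equation}\label{chen}
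X^{[f]_i}_{s,t}=X^{[f]_i}_{s,u}+X_{u,t}([\Gamma_{us}f]_i),\qquad s\le u\le t,
\end{equation}
holds and if, for every compact interval $J$,
\[
\|\X\|_J:=\sup_\tau\ \sup_{s,t\in J,\ 0<t-s\le1}\frac{(|X^\tau_{s,t}|/w(\tau))^{1/|\tau|}}{(t-s)^\gamma}<\infty.
\]
We say that $\X^k\to\X$ \emph{boundedly} on $J$ if $\sup_k\|\X^k\|_J<\infty$ and all components converge pointwise.
\end{definition}

One should think of $X^{[f]_i}_{s,t}$ as $\int_s^t\prod_jX^{\tau_j}_{s-a_j,u-a_j}\,\d X^i_u$. For $N=2$ and $K=\{0,r\}$, this is the notion used in \cite{NNT08,GVR24}. No geometricity is assumed.

By induction, \eqref{chen} gives $\Gamma_{tu}\Gamma_{us}=\Gamma_{ts}$. Since $\Gamma_{ts}-\mathrm{Id}$ lowers the degree, $\Gamma_{st}:=\Gamma_{ts}^{-1}$ is given by a finite Neumann series. If $\|\X\|_\R\le\rho$, then
\begin{equation}\label{Gb}
|\Gamma_{ts}u|_h\le C|u|_h\qquad\text{for }|t-s|\le1\text{ and }h\ge\rho|t-s|^\gamma.
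\end{equation}

\begin{definition}
For $\nu>0$, the space $\D^\nu_\X(J)$ of \emph{controlled paths} consists of the paths $Y$ in $\Pi_\nu\mathcal T^n$ for which $\|Y\|=\|Y^{(0)}\|_\infty+\sn Y$ is finite, where
\[
\sn Y=\sup_t|\tilde Y_t|+\sum_{m<\nu}\ \sup_{0<t-s\le1}\frac{|(Y_t-\Gamma_{ts}Y_s)^{(m)}|}{(t-s)^{\gamma(\nu-m)}}.
\]
The same notation is used for forest-valued paths.
\end{definition}

Truncation maps $\D^\nu$ into $\D^{\nu'}$ for $\nu'<\nu$, and controlled paths on adjacent intervals can be glued if they agree at the common endpoint. For $N=2$, a tree-valued $Y\in\D^q$ is an ordinary controlled path $(y,y')$, whatever $K$ is.

For a functional $\Phi$ and a tree-valued path $Y$ with $y=Y^{(0)}$, set
\begin{equation}\label{comp}
\hat\Phi(Y)_t=\Pi\sum_{k<N}\frac1{k!}\int_{K^k}D^k\Phi(y_{[t]})(\d a)\big[S_{a_1}\tilde Y_{t-a_1},\dots,S_{a_k}\tilde Y_{t-a_k}\big].
\end{equation}
The arguments are multiplied in $\mathcal F$, and the integral is that of a Borel kernel of measures. For a forest-valued $Z\in\D^q$, the rough integral $\int_s^tZ\,\d\X^i$ is the limit of the sums $\sum_{[u,v]}X_{u,v}([Z_u]_i)$ along partitions with vanishing mesh. It exists by Lemma \ref{int}.

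For a continuous path $y$ on $[-r,T]$, the identity
\begin{equation}\label{hat}
\hat y_t=y_t\one+\Pi\sum_i[\hat G_i(\hat y)_t]_i
\end{equation}
determines $\hat y_t^{(m)}$ recursively for $t\ge(m-1)r$. Hence $\hat y_t$ is defined for $t\ge(N-2)r$, and it is a fixed Lipschitz function of the values of $y$ on $[t-(N-1)r,t]$. For $N=2$ we have $\hat y_t=(y_t,G(y_{[t]}))$.

The Gubinelli derivative of a solution usually jumps at time $0$, for instance when the initial path is constant. We therefore split every letter $i$ into $i-$ and $i+$. Fix $T>0$. A vertex of sign $-$ is \emph{active} if its time lies in $[-Nr,0]$, and a vertex of sign $+$ is active if its time lies in $[0,T]$. Let $\iota$ replace a tree or forest by the sum of all its signed versions.

\begin{lemma}\label{split}
There is a unique delayed $\gamma$-rough path $\X^{\mathrm s}$ over the signed alphabet such that
\begin{itemize}
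\item[(i)] $X^{\mathrm s,\tau}_{s,t}=0$ if some vertex of $\tau$ is inactive at all base times in $(s,t)$;
\item[(ii)] $X^{\mathrm s,\tau}_{s,t}=X^\tau_{s,t}$, with the signs erased, if all vertices are active throughout $(s,t)$.
\end{itemize}
Moreover, $\|\X^{\mathrm s}\|_\R\le C\|\X\|_{[-Nr,T]}$, and $\Gamma_{ts}\iota\tau=\iota\Gamma_{ts}\tau$ for $s,t\in[-r,T]$.
\end{lemma}
\begin{proof}
For a given $\tau$, there are at most $3N$ base times at which a vertex changes its status. Between them, (i) and (ii) prescribe the values. These satisfy \eqref{chen}, because an inactive vertex belongs to one factor of every term.

For general $s<t$, cut $[s,t]$ at these times $t_j$ and define, by induction on the degree,
\[
X^{\mathrm s,[f]_e}_{s,t}=\sum_jX^{\mathrm s}_{t_j,t_{j+1}}([\Gamma_{t_js}f]_e).
\]
Adding cut points does not change the sum. This gives \eqref{chen}, (i), and (ii). The norm bound follows by applying \eqref{Gb} at most $3N+1$ times. For base times in $[-r,T]$, all vertex times lie in $[-Nr,T]$, so between cut points exactly one signed version of $\tau$ is active. The last identity follows on these intervals, and then in general by composition.
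\end{proof}

\begin{definition}\label{sol}
Let $\xi=\xi^{(0)}\one+\sum_i[\xi_i']_i\in\D^q_\X([-r,0])$. A path $y\colon[-r,T]\to\R^n$ \emph{solves} \eqref{eq} if there is
\[
Y=y\one+\sum_i\big([Z_i^-]_{i-}+[Z_i^+]_{i+}\big)\in\D^q_{\X^{\mathrm s}}([-r,T])
\]
such that $y=\xi^{(0)}$ and $Z_i^-=\iota\xi_i'$ on $[-r,0]$, while on $[0,T]$
\[
Z_i^+=\Pi_{N-1}\hat G_i(Y),\qquad y_t=y_0+\int_0^tF(y_{[u]})\,\d u+\sum_i\int_0^t\hat G_i(Y)\,\d\X^{\mathrm s,i+}.
\]
\end{definition}

Nothing is prescribed for $Z^-$ after time $0$ or for $Z^+$ before time $0$. We will see that these choices do not affect $y$.

\begin{remark}\label{smooth}
Let $X$ be locally Lipschitz and let $b\colon K\to\R$ be Borel with $|b|\le Cw$. Let $\Theta^i_u$ be the linear form on $\mathcal F$ with $\Theta_u^i(\one)=\dot X_u^i$ and $\Theta^i_u((a,\bullet_j))=\delta_{ij}b(a)$ that vanishes in higher degrees. The recursion
\[
X^{[f]_i}_{s,t}=\int_s^t\Theta^i_u(\Gamma_{us}f)\,\d u
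\]
defines a delayed rough path $\X(b)$, and $\X(0)$ is the canonical lift. The split path is given by the same formula, with inactive vertices contributing zero. Since $\Gamma_{us}Z_s-Z_u\to0$ uniformly as $u-s\to0$, the rough integral of $Z$ equals $\int\Theta_u(Z_u)\,\d u$. So if $b=0$ or $\tilde\xi=0$, a solution satisfies the classical equation
\begin{equation}\label{ode}
\dot y_t=F(y_{[t]})+\sum_iG_i(y_{[t]})\dot X^i_t+\sum_i\int_{K\cap[0,t]}b(a)\,DG_i(y_{[t]})(\d a)\,G_i(y_{[t-a]}).
\end{equation}
\end{remark}

\section{Delayed iterated integrals of fractional Brownian motion}\label{sec:fbm}

Let $\frac14<\gamma<H\le\frac12$, so that $N\le3$. Let $B$ be a two-sided $d$-dimensional fBm on its canonical space $\Omega$, with shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Fix a smooth, even, compactly supported probability density $\chi$ that is nonincreasing on $[0,\infty)$, and put $B^\eps=\eps^{-1}\chi(\cdot/\eps)*B$. With $v_0(t)=\frac12|t|^{2H}$, we have
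\[
v_\eps(t):=\tfrac12\E|B^{\eps,1}_{0,t}|^2=\int\big(v_0(t+\eps x)-v_0(\eps x)\big)(\chi*\chi)(x)\,\d x.
\]
Hence $(\eps,t)\mapsto v_\eps(t)$ is $2H$-H\"older on $[0,1]\times\R$, and $v_\eps'(0)=0$. For $a>0$ we have $0\le v'_\eps(a)\le Ca^{2H-1}$ and $v_\eps'(a)\to Ha^{2H-1}$.

\begin{theorem}\label{lift}
There is a Borel set $\Omega_0$ of full measure, invariant under all shifts, with the following property. For every Borel function $c$ on $K$ with $|c|\le Cw$ and every $\omega\in\Omega_0$, there is a delayed $\gamma$-rough path $\B^c(\omega)$ such that:
\begin{itemize}
\item[(i)] $\B^c_{s+u,t+u}(\omega)=\B^c_{s,t}(\theta_u\omega)$, and for compact $J$, the norm $\|\B^c\|_J$ is bounded by a random variable with finite moments of all orders.
\item[(ii)] If $|c_\eps|\le Cw$ and $c_\eps\to c$ pointwise, then $\B^\eps(v_\eps'+c_\eps)\to\B^c$ boundedly on compact intervals.
\end{itemize}
\end{theorem}

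Three choices are of particular interest.
\begin{itemize}
\item The \emph{canonical lift} is obtained from $c_\eps=-v'_\eps$ and $w(a)=1+a^{2H-1}1_{a>0}$.
\item The \emph{renormalized lift} is obtained from $c_\eps=0$ and $w=1$.
\item For $H=\frac12$, the \emph{It\^o lift} is obtained from $c_\eps=-\frac12$ and $w=1$.
\end{itemize}

\begin{proof}
In Steps 1--3 we take $K=[0,r]$, $w=1$, and $c_\eps=0$. Denote by $B^\tau_{s,t}(z)$ a component of $\B^\eps(v_\eps')$ of degree $m$, where $z$ collects $\eps\in(0,1]$ and the delays in $\tau$. We claim that for all small $\delta>0$ and $\ell=t-s\le1$,
\begin{equation}\label{mom}
\|B^\tau_{s,t}(z)\|_{L^2}\le C\ell^{mH},\qquad\|B^\tau_{s,t}(z)-B^\tau_{s,t}(z')\|_{L^2}\le C|z-z'|^\delta\ell^{mH-\delta}.
\end{equation}
We check this for each chaos. Put $\alpha=\frac12-H\in[0,\frac14)$, and recall that $\E|\int g\,\d B^i|^2=c_H\int|\hat g(\zeta)|^2|\zeta|^{2\alpha}\,\d\zeta$.

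\smallskip
\textbf{Step 1.} The component in the $m$-th chaos is a multiple Wiener integral. Its kernel is the indicator of
\[
D_{s,t}=\{x\in(s,t)^m:\ x_j<x_l\text{ whenever $j$ is a child of }l\},
\]
mollified and translated by the offsets. In Fourier variables, $z$ enters only through a multiplier of modulus at most one, whose increments are bounded by $C|z-z'|^\delta\sum_j|\zeta_j|^\delta$. By scaling and Lemma \ref{simplex},
\[
\int|\hat 1_{D_{s,t}}(\zeta)|^2\prod_j|\zeta_j|^{2\alpha_j}\,\d\zeta=C\ell^{\sum_j(1-2\alpha_j)}\qquad\text{for }\alpha_j\in[0,\tfrac14).
\]
Taking $\alpha_j\in\{\alpha,\alpha+\delta\}$ gives \eqref{mom} for this component.

\smallskip
\textbf{Step 2.} Write $v=v_\eps$, and omit $\eps$ from $B$. We have $\E[\dot B^i_x\dot B^i_u]=v''(u-x)$, and hence $\E[B^i_{s-a,u-a}\dot B^i_u]+v'(a)=v'(u-s+a)$. Wick's formula gives the lower chaoses. For $[(a,\bullet_j)]_i$ we obtain $\delta_{ij}(v(\ell+a)-v(a))$, which satisfies \eqref{mom}. For $[(a,\bullet_j)(a',\bullet_k)]_i$ we obtain
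\begin{align*}
&\delta_{ij}\int_s^t\big(v(\ell+a)-v(u-s+a)\big)\d B^k_{u-a'}+\delta_{ik}\int_s^t\big(v(\ell+a')-v(u-s+a')\big)\d B^j_{u-a}\\
&\quad+\delta_{jk}\int_s^t\big(v(u-s+a-a')+v(u-s-a+a')-2v(a-a')\big)\d B^i_u.
\end{align*}
For $[(a,[(a',\bullet_k)]_j)]_i$, with $\bar a=a+a'$, we obtain
\begin{align*}
&\delta_{jk}\int_s^t\big(v(u-s+a')-v(a')\big)\d B^i_u+\delta_{ij}\int_s^t\big(v(t-u+a)-v(a)\big)\d B^k_{u-\bar a}\\
&\quad+\delta_{ik}\int_s^t\big(v(\ell+\bar a)-v(t-u+\bar a)-v(u-s+\bar a)+v(\bar a)\big)\d B^j_{u-a}.
\end{align*}
In the middle term of the last formula we used
\[
\int_x^tv''(u-x+a)\,\d u+v'(a)=v'(t-x+a).
\]

Each integrand $g_z$ vanishes at $s$ or at $t$ and is jointly $2H$-H\"older in $(z,u)$. So $g_z-g_{z'}$ also vanishes at an endpoint, and its $(2H-\delta)$-H\"older seminorm is at most $C|z-z'|^\delta$. If $g$ vanishes at an endpoint and $0\le\alpha'<\frac14<\beta\le1$, then the homogeneous Sobolev norm of order $\alpha'$ of $g1_{[s,t]}$ is at most $C\|g\|_\beta\,\ell^{\beta+1/2-\alpha'}$. We apply this with $(g,\beta,\alpha')$ equal to
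\[
(g_z,2H,\alpha),\qquad(g_z,2H,\alpha+\delta),\qquad(g_z-g_{z'},2H-\delta,\alpha).
\]
Together with the multiplier bound from Step 1, this proves \eqref{mom}.

\smallskip
\textbf{Step 3.} On a finite sum of chaoses, all moments are comparable. By Kolmogorov's criterion in $z$, the map $z\mapsto B^\tau_{s,t}(z)$ is almost surely uniformly continuous, and its supremum has $L^k$-norm at most $C_k\ell^{mH-\delta}$. Choose $\delta<H-\gamma$. Summing over the dyadic intervals in a compact set shows that the supremum of $|B^\tau_{s,t}(z)|/\ell^{m\gamma}$ over $z$ and these intervals has all moments.

A general interval $[s,t]$ is, up to its endpoints, a union of dyadic intervals $[t_j,t_{j+1}]$, at most two of each length. By \eqref{chen},
\[
B^{[f]_i}_{s,t}=\sum_jB_{t_j,t_{j+1}}([\Gamma_{t_js}f]_i).
\]
Here $\Gamma_{t_js}f$ only involves lower degrees, and the lengths $t_{j+1}-t_j$ are summable to any positive power. Induction on $m$ shows that $\sup_\eps\|\B^\eps(v_\eps')\|_J$ has all moments.

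By \eqref{chen} again, the components are equicontinuous in $(s,t)$. Hence they converge almost surely as $\eps\to0$, locally uniformly in $s$, $t$, and the delays. Let $\Omega_0$ be the set of locally $\gamma$-H\"older paths for which this convergence holds and all these suprema are finite. It is invariant because $\B^\eps_{s+u,t+u}(\omega)=\B^\eps_{s,t}(\theta_u\omega)$, and this identity passes to the limit $\B^0$.

\smallskip
\textbf{Step 4.} Adding $c_\eps$ to the counterterm adds $\delta_{ij}c_\eps(a)(t-s)$ in degree two. In degree three, it adds at most two terms. Each is a value of $c_\eps$ at a delay of $\tau$, multiplied by $\int_s^t(u-s)\,\d B^\eps_u$ or by a time shift of $\int_s^tB^\eps_{s,u}\,\d u$. These terms converge. They are bounded by $Cw(\tau)\ell^{1+\gamma}$ times a local $\gamma$-H\"older norm of $B$. This defines $\B^c$ and proves (i) and (ii).
\end{proof}

\section{Existence, uniqueness, and optimal a priori bounds}\label{sec:wp}

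We return to a general $\gamma\in(0,\frac12]$. Constants depend only on $\gamma,q,\kappa,r,T,d,n,L$ and the bounds on $G$ in Assumption \ref{ass}, unless stated otherwise.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, let $\X$ be a delayed $\gamma$-rough path, and let $T\ge(N-1)r$. For $\xi\in\D^q_\X([-r,0])$, put
\[
\Lambda(\xi)=\|\xi^{(0)}\|_\infty+(1+\sn\xi)^{p-1}\big(1+\|\X\|_{[-Nr,T]}\big)^p.
\]
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a unique solution $y$ on $[-r,T]$, and
\[
\|y\|_{C^\gamma([0,T])}+\|\hat y\|_{\D^N_\X([(N-2)r,T])}\le C\Lambda(\xi).
\]
In these norms, the map $\phi\colon\xi\mapsto(y,\hat y)$ is Lipschitz on bounded sets.
\item[(ii)] If $F$ has a bounded, $\vartheta$-H\"older continuous derivative, then $\phi$ is Fr\'echet differentiable. With $C$ depending also on these bounds for $F$,
\[
\|D\phi(\xi)\|\le e^{C\Lambda(\xi)},\qquad\|D\phi(\xi)-D\phi(\bar\xi)\|\le e^{C\Lambda(\xi)+C\Lambda(\bar\xi)}\|\xi-\bar\xi\|^\vartheta.
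\]
\item[(iii)] For $(N-1)r\le s<T$, the path $y_{s+\cdot}$ solves the equation driven by $\X_{s+\cdot,s+\cdot}$ with initial condition $\hat y_{s+\cdot}|_{[-r,0]}$.
\item[(iv)] Suppose that $\X^k\to\X$ boundedly on $[-Nr,T]$, that the $\xi^k\in\D^q_{\X^k}([-r,0])$ have bounded norms, and that $\xi^k_t\to\xi_t$ for every $t$. Then the solutions converge uniformly.
\end{itemize}
\end{theorem}

\begin{remark}
Take $\gamma>\frac13$, $K=\{0,r\}$, $w=1$, and $\kappa=3$. On each interval $(kr,(k+1)r)$, every vertex has a single active sign, and our integral is that of \cite{NNT08}. The initial conditions in \cite{GVR24} are $\beta$-H\"older controlled paths with $2\beta+\gamma>1$, and they belong to $\D^q$ for $q\le2\beta/\gamma$. Thus Theorem \ref{main} contains the main theorem of \cite[Section 3]{GVR24}, with $C_b^3$ in place of $C_b^4$ and with the explicit bound $C\Lambda$.
\end{remark}

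In the proof, $X$ and $\Gamma$ refer to $\X^{\mathrm s}$, and $\rho=1+\|\X^{\mathrm s}\|_\R$. For $\lambda\ge2\rho^p$, we put
\[
\eta=\rho\lambda^{-\gamma}\le1,\qquad\sigma=(\lambda|t-s|)^\gamma,
\]
so that $\eta\sigma=\rho|t-s|^\gamma$. On $\D^\nu$ with $\nu\ge1$, we use the equivalent norm $\|Y\|_\lambda=\|Y^{(0)}\|_\infty+\sn Y_\lambda$, where
\[
\sn Y_\lambda=\sup_t|\tilde Y_t|_\eta+\sup_{0<t-s\le1/\lambda}\sigma^{-\nu}|Y_t-\Gamma_{ts}Y_s|_{\eta\sigma}.
\]
Since $\lambda^{-\gamma}\le\eta$, we have
\begin{equation}\label{small}
\sn Y_\lambda\le C\eta\sn Y.
\end{equation}
The constants in the next three lemmas do not depend on $\lambda$, on $\X$, or on the time interval.

\begin{lemma}\label{int}
Let $Z\in\D^q$ be forest-valued, and let $e$ be a letter. The rough integral exists, and
\begin{equation}\label{sew}
\Big|\int_s^tZ\,\d\X^e-X_{s,t}([Z_s]_e)\Big|\le C\eta\sigma^{q+1}\sn Z_\lambda\qquad\text{for }\sigma\le1.
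\end{equation}
For all $s<t$, we have $|\int_s^tZ\,\d\X^e|\le C\eta(\sigma+\sigma^p)\|Z\|_\lambda$. The path $\mathcal I_eZ_t=(\int_0^tZ\,\d\X^e)\one+\Pi[Z_t]_e$ satisfies
\[
\sn{\mathcal I_eZ}_\lambda\le C\eta\|Z\|_\lambda\quad\text{in }\D^q,\qquad\sn{\mathcal I_eZ}\le C\eta\lambda\|Z\|_\lambda\quad\text{in }\D^N.
\]
\end{lemma}
\begin{proof}
Put $A_{s,t}=X_{s,t}([Z_s]_e)$. By \eqref{chen},
\[
A_{s,t}-A_{s,u}-A_{u,t}=X_{u,t}([\Gamma_{us}Z_s-Z_u]_e),
\]
which is at most $C\eta\sigma^{q+1}\sn Z_\lambda$ for $\sigma\le1$. As $\gamma(q+1)>1$, the sewing lemma \cite[Lemma 4.2]{FH20} gives convergence of the Riemann sums and \eqref{sew}. The bound on the integral follows by summing over intervals of length $1/\lambda$.

The remainder $R=\mathcal I_eZ_t-\Gamma_{ts}\mathcal I_eZ_s$ equals
\[
\Big(\int_s^tZ\,\d\X^e-A_{s,t}\Big)\one+[Z_t-\Gamma_{ts}Z_s]_e-[Z_t^{(N-1)}]_e+\Gamma_{ts}[Z_s^{(N-1)}]_e.
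\]
Hence $|R|_{\eta\sigma}\le C\eta\sigma^N\|Z\|_\lambda$ for $\sigma\le1$. Together with $|[Z_t]_e|_\eta=\eta|Z_t|_\eta$, this gives the estimate in $\D^q$.

For $\sigma\ge1$ and $t-s\le1$, we bound the terms of $\mathcal I_eZ$ separately and find $|R|_{\eta\sigma}\le C\eta\sigma^p\|Z\|_\lambda$. In both cases, $|R|_{\eta\sigma}\le C\eta\lambda(t-s)^{\gamma N}\|Z\|_\lambda$. The estimate in $\D^N$ follows because $\eta\sigma\ge(t-s)^\gamma$ and $\eta^{-N}\le\lambda$.
\end{proof}

Let $\Phi$ be a functional on an open convex set, let $1\le\nu\le N$, and let $k_\nu=\lceil\nu\rceil-1$. We denote by $\|\Phi\|_\nu$ the sum of the supremum norms of $D^k\Phi$ in $\mathcal M_k$ for $k\le k_\nu$ and the $(\nu-k_\nu)$-H\"older seminorm of $D^{k_\nu}\Phi$ in $\mathcal M_{k_\nu}$.

\begin{lemma}\label{compl}
If $Y\in\D^\nu$ has $\sn Y_\lambda\le M$ and its segments lie in the domain of $\Phi$, then $\|\Pi_\nu\hat\Phi(Y)\|_\lambda\le C_M\|\Phi\|_\nu$.
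\end{lemma}
\begin{proof}
Assume $\|\Phi\|_\nu=1$, and let $\sigma\le1$. For a family $U=(U(a))_{a\in K}$ of vectors with entries in $\mathcal F$, put
\[
Q_s(U)=\sum_{k<\nu}\frac1{k!}\int D^k\Phi(y_{[s]})(\d a)\big[U(a_1)-y_{s-a_1}\one,\dots,U(a_k)-y_{s-a_k}\one\big].
\]
With $U_s(a)=S_aY_{s-a}$, we have $\Pi_\nu\hat\Phi(Y)_s=\Pi_\nu Q_s(U_s)$ and $|Q_s(U_s)|_\eta\le C$. The terms removed by $\Pi_\nu$ have degree at least $\nu$, so their $|\cdot|_{\eta\sigma}$-norm is at most $C\sigma^\nu$. By \eqref{Gb}, it remains to estimate $Q_t(U_t)-\Gamma_{ts}Q_s(U_s)$.

Since $\Gamma_{ts}$ is multiplicative, $\Gamma_{ts}Q_s(U_s)=Q_s(\Gamma_{ts}U_s)$. In the norm $|\cdot|_{\eta\sigma}$, the elements $U_t(a)$ and $\Gamma_{ts}U_s(a)$ are within $Cw(a)\sigma^\nu$ of each other, and within $Cw(a)\sigma$ of $y_{s-a}\one$. By multilinearity,
\[
|Q_s(\Gamma_{ts}U_s)-Q_s(U_t)|_{\eta\sigma}\le C\sigma^\nu.
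\]
The derivatives of $\Phi$ are symmetric and scalars are central in $\mathcal F$. Therefore
\[
Q_s(U_t)=\sum_{j<\nu}\frac1{j!}\int m_j(\d a)\big[\tilde U_t(a_1),\dots,\tilde U_t(a_j)\big],
\]
where
\[
m_j=\sum_{l<\nu-j}\frac1{l!}D^{j+l}\Phi(y_{[s]})\big[(y_{[t]}-y_{[s]})^{\otimes l},\,\cdot\,\big].
\]
We have $\|y_{[t]}-y_{[s]}\|_\infty\le C\sigma$, so Taylor's formula in $\mathcal M_j$ gives $\|m_j-D^j\Phi(y_{[t]})\|_{\mathcal M_j}\le C\sigma^{\nu-j}$. Since $|\tilde U_t(a)|_{\eta\sigma}\le Cw(a)\sigma$, we conclude that $|Q_s(U_t)-Q_t(U_t)|_{\eta\sigma}\le C\sigma^\nu$.
\end{proof}

\begin{lemma}\label{diff}
On $\{Y\in\D^q:\sn Y_\lambda<3\}$, the map $\hat G$ is Fr\'echet differentiable. In the norms $\|\cdot\|_\lambda$, the maps $\hat G$ and $D\hat G$ and the $\vartheta$-H\"older seminorm of $D\hat G$ are bounded by $C$.
\end{lemma}
\begin{proof}
Boundedness of $\hat G$ is Lemma \ref{compl}. Put $\Phi(\phi,\psi)=DG(\phi)\psi$ for $\|\psi\|_\infty<2$. Assumption \ref{ass} gives $\|\Phi\|_{\kappa-1}\le C$. For fixed $t$, the product rule in \eqref{comp} shows that the derivative of $\hat G(Y)_t$ in direction $Z$ is $\hat\Phi(Y,Z)_t$. This expression is linear in $Z$, and Lemma \ref{compl} bounds its norm by $C$ for $\|Z\|_\lambda\le1$.

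For $\delta\le1$ and $\|\psi'\|_\infty<2$, put
\[
\Phi_\delta(\phi,\psi,\psi')=\Phi(\phi+\delta\psi',\psi)-\Phi(\phi,\psi).
\]
Its derivatives of order at most $N-1$ are bounded by $C\delta^{\kappa-N}$, and the highest one has $(\kappa-N)$-H\"older seminorm at most $C$. Interpolation gives $\|\Phi_\delta\|_q\le C\delta^\vartheta$. For $\|Z\|_\lambda,\|Z'\|_\lambda\le1$, Lemma \ref{compl} now yields
\[
\|\hat\Phi(Y+\delta Z',Z)-\hat\Phi(Y,Z)\|_\lambda=\|\hat\Phi_\delta(Y,Z,Z')\|_\lambda\le C\delta^\vartheta.
\]
The claim follows from $\hat G(Y+Z)-\hat G(Y)=\int_0^1\hat\Phi(Y+uZ,Z)\,\d u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} We first reduce the equation to a fixed point problem. For a large constant $C_0$, set
\begin{equation}\label{lam}
\lambda=C_0\big(\|\xi^{(0)}\|_\infty+(1+\sn\xi)^p\rho^p\big).
\end{equation}
Then $\eta(1+\sn\xi)\le C_0^{-\gamma}$. By Young's inequality,
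\begin{equation}\label{etalam}
\eta\lambda=\rho\lambda^{1-\gamma}\le C\Lambda(\xi).
\end{equation}
The quantities in \eqref{lam} may be replaced by upper bounds, so one value of $\lambda$ serves for a bounded set of data.

On $[-r,0]$, put $\Xi=\xi^{(0)}\one+\sum_i[\iota\xi_i']_{i-}$. This path is controlled by Lemma \ref{split}. Beyond either endpoint $t_0\in\{-r,0\}$, extend it by
\[
\Xi_t=\xi^{(0)}_{t_0}\one+(1-\lambda|t-t_0|)_+\,\Gamma_{tt_0}\tilde\Xi_{t_0}.
\]
All its roots have sign $-$, so its scalar part is constant on $[0,T]$. The increments of the cutoff are at most $\sigma^p\le\sigma^q$ for $\sigma\le1$. Hence \eqref{Gb} and \eqref{small} give, for large $C_0$,
\[
\sn\Xi_\lambda\le C\eta\sn\xi\le1,\qquad\|\Xi^{(0)}\|_\infty\le\|\xi^{(0)}\|_\infty+1.
\]
For fixed $\lambda$, the map $\xi\mapsto\Xi$ is linear, with $\|\Xi\|_\lambda\le C\|\xi\|$.

For $Y\in\D^q((-\infty,T])$ with scalar part $y$, define
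\begin{equation}\label{fp}
\mathcal N(Y)_t=\Big(\int_0^{t\vee0}F(y_{[u]})\,\d u\Big)\one+\sum_i\mathcal I_{i+}\hat G_i(Y)_t.
\end{equation}
By Lemma \ref{indep}, the solutions of \eqref{eq} are exactly the scalar parts of the fixed points of $Y\mapsto\Xi+\mathcal N(Y)$.

\smallskip
\textbf{Step 2.} Consider the closed convex set
\[
\mathcal B=\big\{Y:\ \sn Y_\lambda\le2,\ \ 2L(1+|y_t|)\le\lambda e^{2L(t\vee0-T)}\text{ for all }t\le T\big\}.
\]
For $Y\in\mathcal B$, we have $|F(y_{[u]})|\le\frac\lambda2e^{2L(u-T)}$. So the drift contributes at most $\frac12$ to $\sn{\mathcal N(Y)}_\lambda$. By Lemmas \ref{int} and \ref{diff}, the remaining terms contribute at most $C\eta\le\frac12$. The scalar part $\bar y$ of $\Xi+\mathcal N(Y)$ satisfies
\[
1+|\bar y_t|\le2+\|\xi^{(0)}\|_\infty+C\eta(1+\lambda T)+\frac\lambda{4L}e^{2L(t\vee0-T)}.
\]
For large $C_0$, the first three terms add up to at most $\frac\lambda{4L}e^{-2LT}$. Thus $\mathcal B$ contains $\Xi$ and is invariant.

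\smallskip
\textbf{Step 3.} For $\beta\ge1$, define the equivalent norm
\[
\|Y\|_*=\sup_{0\le t\le T}e^{-\beta t}\,\big\|Y|_{(-\infty,t]}\big\|_\lambda.
\]
Applying Lemma \ref{diff} on each half-line shows that $\hat G$ is $C$-Lipschitz on $\mathcal B$ in this norm. Applying Lemma \ref{int} on intervals of length $1/\lambda$ and using $\sum_{k\ge0}e^{-\beta k/\lambda}\le1+\lambda/\beta$, we get
\[
\|\mathcal I_{i+}Z\|_*\le C\eta(1+\lambda/\beta)\|Z\|_*.
\]
For the drift, we use
\[
\int_s^te^{\beta u}\,\d u\le e^{\beta t}\min(t-s,1/\beta)\le e^{\beta t}\beta^{\gamma q-1}(t-s)^{\gamma q}.
\]
Let $L'$ be a Lipschitz constant of $F$ on the relevant ball. Then the Lipschitz constant of $\mathcal N$ on $\mathcal B$ is at most
\begin{equation}\label{contr}
C\eta(1+\lambda/\beta)+2L'\beta^{\gamma q-1}.
\end{equation}
Since $\gamma q<1$, this is at most $\frac12$ if $C_0$ is large and $\beta=C_1(1+\eta\lambda)$, with $C_1$ depending on $L'$. Hence there is a fixed point $Y\in\mathcal B$, and it is a $2$-Lipschitz function of $\Xi$.

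For uniqueness, take any two fixed points. Keep $\Xi$ and increase $\lambda$. By \eqref{small}, both eventually satisfy $\sn\cdot_\lambda\le2$. The estimate \eqref{contr} then applies to them and shows that they coincide.

\smallskip
\textbf{Step 4.} For $t\in[0,T]$,
\[
|y_t|\le\|\xi^{(0)}\|_\infty+C\eta\lambda+L\int_0^t(1+\|y_{[u]}\|_\infty)\,\d u.
\]
Gronwall's lemma and \eqref{etalam} give $\|y\|_{\infty;[-r,T]}\le C\Lambda$. Lemma \ref{int} then bounds the $\gamma$-H\"older norm of $y$ on $[0,T]$, and the $\D^N([0,T])$-norm of $y_0\one+\mathcal N(Y)$, by $C\Lambda$.

Now delete all trees that contain a vertex of sign $-$, and erase the signs of the others. This operation is multiplicative and commutes with $S_a$. So it turns $Y_t$ and $y_0\one+\mathcal N(Y)_t$ into $\hat y_t$. At base times at least $(N-2)r$, all vertices of a tree of degree less than $N$ have nonnegative times. By Lemma \ref{split}, the operation therefore intertwines the maps $\Gamma$ of $\X^{\mathrm s}$ and $\X$. This proves the bound in (i).

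By Lemmas \ref{int} and \ref{diff}, $\mathcal N$ is Lipschitz from $\mathcal B$ to $\D^N([0,T])$, and its scalar part is Lipschitz into $C^\gamma([0,T])$. This completes (i).

\smallskip
\textbf{Step 5.} Under the hypothesis of (ii), $L'$ is a global constant, so $\beta\le C\Lambda$. On $\{\sn Y_\lambda<3\}$, the map $\mathcal N$ is differentiable, and $\|D\mathcal N\|\le\frac12$ in the norm $\|\cdot\|_*$ by the estimates of Step 3. Since $\|\cdot\|_*\le\|\cdot\|_\lambda\le e^{\beta T}\|\cdot\|_*$, the derivative is $\vartheta$-H\"older with constant $e^{C\beta}$.

By the implicit function theorem, $\Xi\mapsto Y$ is differentiable with derivative $(\mathrm{Id}-D\mathcal N(Y))^{-1}$. This derivative has norm at most $2$ and is $\vartheta$-H\"older with constant $e^{C\beta}$. We compose once more with $\mathcal N$, viewed as a map into the spaces of Step 4. This proves (ii), where for the second estimate we use a common $\lambda$ for $\xi$ and $\bar\xi$.

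\smallskip
\textbf{Step 6.} At base times at least $(N-1)r$, the argument of Step 4 also applies to trees of degree $N$. Hence
\[
y_{s,t}=\int_s^tF(y_{[u]})\,\d u+\sum_i\int_s^t\hat G_i(\hat y)\,\d\X^i\qquad\text{for }t\ge s\ge(N-1)r.
\]
Split the noise at time $s$ instead of $0$. The map $\iota$ commutes with $\Gamma$ and with $\hat G$, and $\iota[f]_i=[\iota f]_{i-}+[\iota f]_{i+}$. So $\iota\hat y_{s+\cdot}$ satisfies Definition \ref{sol}, which proves (iii).

For (iv), use common values of $\rho$ and $\lambda$. The split paths converge boundedly. By dominated convergence, $\Gamma^k_{ts}\to\Gamma_{ts}$ strongly, and $\Xi^k_t\to\Xi_t$. The scalar parts of the fixed points $Y^k$ are bounded, equicontinuous, and constant to the left of $-r-1$. So they converge uniformly along a subsequence.

The other components are determined recursively by $\tilde Y^k=\tilde\Xi^k+\Pi\sum_i[\hat G_i(Y^k)]_{i+}$. By dominated convergence, they converge for every $t$. The bounds $\sn{Y^k}_\lambda\le2$ and \eqref{sew} pass to the limit, and \eqref{sew} characterizes the integral. The limit is thus a fixed point, and uniqueness finishes the proof.
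\end{proof}

\begin{corollary}\label{wz}
In the setting of Theorem \ref{lift}, let Assumption \ref{ass} hold. Let $\xi$ be a deterministic $\gamma q$-H\"older path, with $\tilde\xi=0$. Then the solutions of \eqref{ode} with $X=B^\eps$ and $b=v_\eps'+c_\eps$ converge almost surely, locally uniformly, to the solution driven by $\B^c$. For the canonical lift, $b=0$. For the It\^o lift, the limit is the It\^o solution.
\end{corollary}
\begin{proof}
The convergence follows from Remark \ref{smooth} and Theorems \ref{lift} and \ref{main}(iv). In particular, the limit is adapted.

For the It\^o lift, take $\gamma>\frac13$. The mean in degree two is $\delta_{ij}\big(v_0(\ell+a)-v_0(a)-\frac\ell2\big)=0$, so the delayed areas are It\^o integrals. In the Riemann sums for the solution, the term of degree two on $[u,v]$ integrates $B^{c,[(a,\bullet_j)]_i}_{u\vee a,v\vee a}$ against a measure that is known at time $u$ and has bounded variation norm. These terms are martingale differences with second moments $O((v-u)^2)$. Their sum tends to zero in $L^2$, and the terms of degree one converge to the It\^o integral.
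\end{proof}

\section{Random dynamical systems and invariant manifolds}\label{sec:RDS}

Let $\frac14<\gamma<H\le\frac12$, let $\B^c$ be any of the lifts in Theorem \ref{lift}, and let $F,G$ be as in Theorem \ref{main}(ii). Put $\D_\omega=\D^q_{\B^c(\omega)}([-r,0])$ for $\omega\in\Omega_0$. For real $t\ge(N-1)r$, define
\[
\varphi^t_\omega(\xi)=\hat y_{t+\cdot}|_{[-r,0]}\in\D_{\theta_t\omega}.
\]

\begin{theorem}\label{rds}
The maps $\varphi^t_\omega$ are differentiable and send bounded sets to relatively compact sets. They satisfy $\varphi^{t+s}_\omega=\varphi^t_{\theta_s\omega}\circ\varphi^s_\omega$ for $s,t\ge(N-1)r$. Moreover, there are a separable Banach space $E$, closed subspaces $E_\omega\subset\D_\omega$, and linear isomorphisms $\Psi_\omega\colon E_\omega\to E$ such that:
\begin{itemize}
\item[(i)] $\varphi^t_\omega(\D_\omega)\subset E_{\theta_t\omega}$;
\item[(ii)] $\|\Psi_\omega\|+\|\Psi_\omega^{-1}\|$ is bounded by a random variable with finite moments of all orders;
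\item[(iii)] $\omega\mapsto\Psi_{\theta_t\omega}\varphi^t_\omega(\Psi_\omega^{-1}e)$ is measurable for every $e\in E$.
\end{itemize}
For $\gamma>\frac13$, one can take $E=c_0$.
\end{theorem}
\begin{proof}
Differentiability and the cocycle identity follow from Theorem \ref{main}(ii) and (iii), together with Theorem \ref{lift}(i). For a bounded sequence of initial conditions, the paths $y$ have a uniformly convergent subsequence. Along it, $\hat y$ converges uniformly by \eqref{hat}. Since $\hat y$ is bounded in $\D^N$ and $q<N$, interpolation gives convergence in $\D^q$.

All values $\hat y_t$ lie in the range of one continuous map defined on a separable space. So there is a finite measure $\mathfrak m$ on trees with respect to which all of them are absolutely continuous. Add to $\mathfrak m$ its images under the finitely many maps that remove subtrees. Then $\mathcal T'=\Pi(\R\one\oplus L^1(w\mathfrak m))^n$ is separable, graded, and invariant under every $\Gamma_{ts}$. For $N=2$, we simply take $\mathcal T'=\Pi\mathcal T^n=\R^{n(1+d)}$.

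Let $\Psi_\omega$ be the isomorphism of Lemma \ref{cies}, and put $E=c_0(\mathcal T')$ and $E_\omega=\Psi_\omega^{-1}E$. That lemma gives (i) and (ii).

For (iii), consider a set on which the norm of $\B^0$ over a large interval is bounded. There, $(\Psi_\omega^{-1}e)_u$ depends continuously on $\B^0$ for locally uniform convergence. For dyadic $u$ this follows from the recursion in Lemma \ref{cies}, and for all $u$ from equicontinuity. By Theorem \ref{main}(iv), every coordinate of the map in (iii) is continuous on such a set, and hence Borel. Since $E$ is separable, the map is measurable.
\end{proof}

Fix $T\ge(N-1)r$. A \emph{stationary point} is a family $Y_\omega\in E_\omega$ such that $\omega\mapsto\Psi_\omega Y_\omega$ is measurable and $\varphi^T_\omega(Y_\omega)=Y_{\theta_T\omega}$. For example, $Y_\omega=0$ is stationary if $F(0)=0$ and $G(0)=0$.

\begin{corollary}
Let $Y$ be a stationary point with $\E\|Y_\omega\|^s<\infty$ for some $s>p-1$, and put $\psi^m_\omega=D\varphi^{mT}_\omega(Y_\omega)$. The following holds on a $\theta_T$-invariant set of full measure.
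\begin{itemize}
\item[(i)] There are deterministic exponents $\mu_1\ge\mu_2\ge\dots$ tending to $-\infty$, and strictly decreasing as long as they are finite. Put
\[
F_\mu(\omega)=\Big\{x\in E_\omega:\ \limsup_m\tfrac1m\log\|\psi^m_\omega x\|\le\mu\Big\}.
\]
Then $F_{\mu_1}(\omega)=E_\omega$. For $\mu_i>-\infty$, we have $F_{\mu_i}(\omega)=H^i_\omega\oplus F_{\mu_{i+1}}(\omega)$, where the $H^i_\omega$ are finite-dimensional and equivariant, and their nonzero vectors grow at rate $\mu_i$.
\item[(ii)] Let $\mu^-$ be the largest negative exponent. There is an immersed local stable manifold through $Y_\omega$, tangent to $F_{\mu^-}(\omega)$. Its points $x$ satisfy $\limsup_m\frac1m\log\|\varphi^{mT}_\omega(x)-Y_{\theta_{mT}\omega}\|\le\mu^-$.
\item[(iii)] If $\mu_1>0$, there is an immersed local unstable manifold through $Y_\omega$, tangent to $\bigoplus_{\mu_i>0}H^i_\omega$. Its points have backward orbits that approach $Y$ exponentially fast.
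\item[(iv)] If $\mu_i=0$, there is a center manifold, which is a Lipschitz homeomorphic image of $H^i_\omega$. It is invariant under a cocycle that agrees with $\varphi^T$ on a tempered neighborhood of $Y_\omega$.
\end{itemize}
\end{corollary}
\begin{proof}
We use \cite[Theorems 1.21, 2.10, 2.17]{GVR23} and \cite[Theorem 2.14]{GVR23b}. They give these conclusions for a differentiable, measurable cocycle $\varphi$ on a separable Banach space, over an invertible ergodic base, under the following hypotheses. The derivative $\psi_\omega$ at the stationary point is compact, $\log^+\|\psi_\omega\|\in L^1$, and $P_\omega(e)=\varphi_\omega(Y_\omega+e)-\varphi_\omega(Y_\omega)-\psi_\omega e$ satisfies
\[
\|P_\omega(e)-P_\omega(\bar e)\|\le f(\omega)\,h(\|e\|+\|\bar e\|)\,\|e-\bar e\|.
\]
Here $\log^+f\in L^1$, and $h(x)=x^\vartheta g(x)$ with $g$ positive, increasing, and $C^1$.

We verify these hypotheses in the coordinates $\Psi_\omega$. This does not change any growth rate, by Theorem \ref{rds}(ii) and Birkhoff's theorem. The map $\theta_T$ is mixing, because the increments of $B$ are Gaussian with decaying correlations. The derivative of a map that sends bounded sets to relatively compact sets is compact. H\"older's inequality gives $\E\Lambda(Y_\omega)<\infty$. Finally,
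\[
\Lambda(Y_\omega+\Psi_\omega^{-1}e)\le C\big(\Lambda(Y_\omega)+R(\omega)+\|e\|^{2p}\big)
\]
for a random variable $R$ with all moments. Theorem \ref{main}(ii) now gives the required bounds, with $g(x)=e^{Cx^{2p}}$.
\end{proof}

\section{Optimality of the results}\label{sec:opt}

\begin{proposition}\label{opt}
\begin{itemize}
\item[(i)] For every $\gamma$, neither exponent in $(1+\sn\xi)^{p-1}(1+\|\X\|)^p$ can be lowered, in the bound for $y$ or in the bound for $D\phi$. This holds already for $F=0$ and one point delay.
\item[(ii)] For every $\gamma$ and $1<\kappa'<p$, there is an equation without delay and with $G\in C_b^{\kappa'}$ for which $y_0\mapsto y_1$ has no modulus of continuity that is uniform over Lipschitz drivers of bounded rough path norm.
\item[(iii)] For $\frac14<\gamma\le\frac13$, the bound in Theorem \ref{main}(i) fails if the norms of the spaces $\mathcal M_k$ are replaced by operator norms.
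\end{itemize}
\end{proposition}
\begin{proof}
Every element of a free nilpotent group is the signature of a piecewise linear path \cite[Theorem 7.28]{FV10}. Apply this to $\exp(\mathrm{ad}_{e_1}^Ne_2)$ in the group of step $N+1$. We obtain a Lipschitz loop $x\colon[0,1]\to\R^2$ at the origin whose iterated integrals of order at most $N$ vanish, while $\oint(x^1)^N\d x^2=N!$. Extend it periodically. Iterated integrals indexed by trees are linear combinations of ordinary ones of the same order, so they also vanish over full periods.

(i) Let $K=\{0,r\}$, and let $M,R\ge1$ be such that $\nu=(MR)^p$ satisfies $\nu r\in\N$. The canonical lift of $X_t=M^{-1}x_{\nu t}$ satisfies
\[
|X^\tau_{s,t}|\le C\big(M^{-1}\min(1,\nu|t-s|)\big)^{|\tau|},
\]
so $\|\X\|\le CR$. Choose $g\in C_b^\infty$ with $g(z)=z^N$ on the range of $x^1$, and consider
\[
\d y^1=0,\qquad\d y^2=g(y^1_{t-r})\,\d X^2,\qquad\d y^3=g(y^1_{t-r})\sin(y_t^3)\,\d X^2.
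\]
Take the initial path $(MX^1,0,0)$, with Gubinelli derivative $M$ in its first component. Then $\|\xi^{(0)}\|_\infty\le C$ and $\sn\xi\le CM$. On the other hand, $y^2_r=N!\,rM^{p-1}R^p$, and the derivative of $y^3_r$ with respect to a constant initial value of $y^3$ is $\exp(y_r^2)$.

(ii) We may assume that $\kappa'$ is not an integer. Let $X$ run, successively for $k=m,m-1,\dots,k_0$, through $\lceil2^{k\kappa'}\rceil$ copies of the loop $2^{-k}x$, each in time $2^{-kp}$. Afterwards, let it rest. Since $\kappa'<p$, this takes less than unit time if $k_0$ is large. Every interval consists of full loops and at most two partial ones, so the rough path norm is bounded uniformly in $m$.

Let $g\in C_c^\infty$ satisfy $g(z)=z^N$ for $|z|\le R$. Put $\Phi(y)=(y^2)^{\kappa'}g(y^1/y^2)$ for $y^2>0$ and $\Phi(y)=0$ otherwise, and cut this function off smoothly outside the unit ball. By homogeneity, $\Phi\in C_b^{\kappa'}$. Consider $\d y^1=\d X^1$ and $\d y^2=\Phi(y)\,\d X^2$.

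Starting from the origin, $y^2$ stays zero. Starting from $(0,2^{-m})$, and as long as $|y^1|\le Ry^2$ and $|y|\le1$, we have
\[
(y_t^2)^\alpha=2^{-m\alpha}+\alpha\int_0^t(X^1)^N\d X^2,\qquad\alpha=N+1-\kappa'.
\]
During stage $k$, the right-hand side is comparable to $2^{-k\alpha}$, while $|y^1|\le C2^{-k}$. So both constraints remain valid if $R$ and $k_0$ are large, independently of $m$. Hence $y^2_1\ge c2^{-k_0}$ for all $m$.

(iii) Let $d=n=3$, $K=[0,r]$, and $w=1$. Index a Hadamard matrix $(h_{aa'})$ of order $M$ by $M$ distinct delays. Put $X^\tau_{s,t}=h_{aa'}(t-s)$ for $\tau=[(a,\bullet_1)(a',\bullet_2)]_3$ and for its mirror image, and let all other components vanish. This is a delayed rough path of norm at most $1$. Take $F=0$, $\xi=0$, $G_1=e_1$, $G_2=e_2$, and
\[
G_3(\phi)=M^{-3/2}\sum_{a,a'}h_{aa'}\sin\phi^1(a)\sin\phi^2(a')\,e_3.
\]
The matrix has operator norm $M^{1/2}$, so each derivative of $G$ has operator norm bounded uniformly in $M$. However, $y^1=y^2=0$ and $\dot y^3_t=M^{-3/2}\sum h_{aa'}^2=M^{1/2}$ for $t>r$.
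\end{proof}

We now turn to the fBm. Let $d=1$, let $\pi$ be a probability measure on $[0,r]$, and let $g\in C_b^\infty$ be the identity on $[-M,M]$. With zero initial data, consider
\[
\d y^1=\d B^\eps,\qquad\d y^2=g\Big(\int y^1_{t-a}\,\pi(\d a)\Big)\d B^\eps.
\]

\begin{proposition}\label{optH}
For large $M$, the following holds as $\eps\to0$.
\begin{itemize}
\item[(i)] If $H\le\frac14$ and $\pi=\delta_r$, then $y^2_{2r}$ is not tight, even after subtracting arbitrary constants.
\item[(ii)] If $\frac14<H<\frac12$ and $\int_{(0,r]}a^{2H-1}\pi(\d a)=\infty$, then $y^2_{2r}\to-\infty$ with positive probability.
\end{itemize}
\end{proposition}
\begin{proof}
On an event that does not depend on $\eps\le1$, and whose probability tends to one as $M\to\infty$, we have
\[
y^2_{2r}=I_\eps:=\int\!\!\int_a^{2r}B^\eps_{0,u-a}\,\d B^\eps_u\,\pi(\d a).
\]

(i) Put $\alpha=\frac12-H\ge\frac14$. Let $k$ be the symmetrization of the indicator of $\{0<x<u-r<r\}$, and let $\Delta^j_h$ denote the difference operator in the $j$-th variable. By Fatou's lemma and Plancherel's theorem,
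\[
\liminf_{\eps\to0}\operatorname{Var}I_\eps\ge c\iint\|\Delta^1_{h_1}\Delta^2_{h_2}k\|_{L^2}^2\,|h_1h_2|^{-1-2\alpha}\,\d h_1\d h_2.
\]
For small $h_1,h_2>0$, the jump of $k$ along the line $u=x+r$ contributes at least $c\min(h_1,h_2)$ to the squared norm. So the integral diverges. By hypercontractivity and the Paley--Zygmund inequality, there is a universal $c'>0$ such that, for any constants $m_\eps$, we have $|I_\eps-m_\eps|^2\ge\frac14\operatorname{Var}I_\eps$ with probability at least $c'$. This proves (i) for large $M$.

(ii) By Theorem \ref{lift} with $c_\eps=0$, the quantity $I_\eps+\int(2r-a)v_\eps'(a)\,\pi(\d a)$ stays bounded almost surely. The integral tends to $+\infty$ by Fatou's lemma.
\end{proof}

\appendix
\section{Three technical lemmas}

\begin{lemma}\label{indep}
Let $\Xi$ be as in Step 1 of the proof of Theorem \ref{main}, and let $\mathcal N$ be given by \eqref{fp}. A path $y$ solves \eqref{eq} if and only if it is the scalar part, on $[-r,T]$, of some $U\in\D^q((-\infty,T])$ with $U=\Xi+\mathcal N(U)$.
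\end{lemma}
\begin{proof}
A fixed point satisfies Definition \ref{sol}. Conversely, let $Y$ be as in that definition. Extend $y$ to $(-\infty,-r]$ by $\Xi^{(0)}$, and define $U$ degree by degree through
\[
U=y\one+\tilde\Xi+\Pi\sum_i[\hat G_i(U)]_{i+}.
\]
We must show that $U\in\D^q$, and that $\hat G(U)$ and $\hat G(Y)$ have the same rough integral. Constants may now depend on all the data.

Let $P^\ell_t$ restrict a measure to those trees or forests in which, at base time $t$, all vertices of sign $+$ have time at least $-\ell$ and all vertices of sign $-$ have time at most $\ell$. This map is multiplicative, and $P^\ell_tS_a=S_aP^\ell_{t-a}$. By Lemma \ref{split}(i),
\begin{equation}\label{P}
X_{s,t}=X_{s,t}P_s^\ell\quad(0\le t-s\le\ell),\qquad P_t^\ell\Gamma_{ts}=P_t^\ell\Gamma_{ts}P_s^{2\ell}\quad(|t-s|\le\ell).
\end{equation}
Indeed, an offending vertex either survives in a given term of $\Gamma_{ts}$, or it is removed and makes the factor vanish. For $t<s$, use the Neumann series.

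Write $A\sim_\nu0$ on $J$ if $|P_t^\ell A_t|_{\ell^\gamma}\le C\ell^{\gamma\nu}$ for all $t\in J$ and $\ell\le1$. We claim that, for $\nu=1,\dots,N-1,q$,
\[
\Pi_\nu U\in\D^\nu((-\infty,T])\qquad\text{and}\qquad U-Y\sim_\nu0\text{ on }[-r,T].
\]
For $\nu=1$, this holds because $y$ is $\gamma$-H\"older and the scalar parts agree. Assume the claim for an integer $\nu\le N-1$, and put $\nu'=\min(\nu+1,q)$.

Lemma \ref{compl} gives $\Pi_\nu\hat G(U)\in\D^\nu$. Since the scalar parts agree and $P^\ell_t$ is multiplicative, \eqref{comp} gives
\begin{equation}\label{GG}
\hat G(U)-\hat G(Y)\sim_\nu0\qquad\text{on }[0,T].
\end{equation}
Write $U-Y=\sum_i([A_i^-]_{i-}+[A_i^+]_{i+})$. Then $\Pi_{\nu'-1}A_i^\pm\in\D^{\nu'-1}([-r,T])$. Moreover, $A^-_i=0$ on $[-r,0]$, and $A_i^+\sim_\nu0$ on $[0,T]$ by \eqref{GG}. For $|t|\le\ell$, we have
\[
|A^\pm_{i,t}-\Gamma_{t0}A^\pm_{i,0}|_{\ell^\gamma}\le C\ell^{\gamma(\nu'-1)}.
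\]
So \eqref{P} gives $|P_t^\ell A^\pm_{i,t}|_{\ell^\gamma}\le C\ell^{\gamma(\nu'-1)}$ for these $t$. Finally, $P^\ell_t$ annihilates roots of sign $+$ if $t<-\ell$, and roots of sign $-$ if $t>\ell$. Altogether, $U-Y\sim_{\nu'}0$.

In positive degrees, the remainder of $\Pi_{\nu'}U$ has the required order, because $\Xi\in\D^q$ and $\Pi_\nu\hat G(U)\in\D^\nu$. On $(-\infty,-r]$, its scalar component is that of the remainder of $\Pi_{\nu'}\Xi$. On $[-r,T]$, it differs from that of $\Pi_{\nu'}Y$ by $X_{s,t}(\Pi_{\nu'}(U_s-Y_s))$. This is $O(|t-s|^{\gamma\nu'})$, by \eqref{P} with $\ell=t-s$. The claim follows.

Now \eqref{GG} also holds with $\nu=q$. By \eqref{P}, the summands in the two Riemann sums differ by $O(|t-s|^{\gamma(q+1)})$, so the integrals agree.
\end{proof}

\begin{lemma}\label{simplex}
Let $D\subset(0,1)^m$ be defined by inequalities of the form $x_j<x_l$. If $0\le\alpha_j<\frac14$, then $\int|\hat1_D(\zeta)|^2\prod_j|\zeta_j|^{2\alpha_j}\,\d\zeta<\infty$.
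\end{lemma}
\begin{proof}
Let $S=\{j:\alpha_j>0\}$. By Plancherel's theorem, the integral is a multiple of
\[
\int\Big\|\prod_{j\in S}\Delta^j_{h_j}1_D\Big\|_{L^2}^2\prod_{j\in S}|h_j|^{-1-2\alpha_j}\,\d h.
\]
It suffices to bound the squared norm by $C\prod_{j\in S}\min(1,|h_j|)^{1/2}$. Difference operators are bounded on $L^2$, so we may drop those with $|h_j|>1$. Put $h_l=0$ for $l\notin S$.

Suppose that the mixed difference is nonzero at $x$. Then $x\in[-1,2]^m$, and for each $j\in S$, the coordinate $x_j$ lies within $|h_j|$ of $0$, of $1$, or of $x_l$ or $x_l+h_l$ for some $l\ne j$. Fix one of these finitely many alternatives for each $j$, and draw an arrow $j\to l$ in the last two cases. In every cycle of arrows, discard the constraint with the largest $|h_j|$. By Fubini's theorem, the remaining constraints define a set of volume at most $C$ times the product of the remaining $|h_j|$. Since cycles have length at least two, this product is at most $\prod_{j\in S}|h_j|^{1/2}$.
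\end{proof}

\begin{lemma}\label{cies}
Let $\mathcal T'\subset\Pi\mathcal T^n$ be a closed graded subspace that is invariant under all $\Gamma_{ts}$. For a dyadic subinterval $I=[s,t]$ of $[-r,0]$ with midpoint $u$, put $\Delta_IY=Y_u-\frac12(\Gamma_{us}Y_s+\Gamma_{ut}Y_t)$. Then
\[
\Psi Y=\Big(Y_{-r},\,Y_0,\,\Big(\sum_m|I|^{-\gamma(q-m)}(\Delta_IY)^{(m)}\Big)_I\Big)
\]
is an isomorphism from the $\mathcal T'$-valued paths in $\D^q_\X([-r,0])$ onto $\ell^\infty(\mathcal T')$. The norms of $\Psi$ and $\Psi^{-1}$ are bounded by a polynomial in $\|\X\|_{[-Nr,0]}$, and $\Psi$ maps the paths in $\D^N$ into $c_0(\mathcal T')$.
\end{lemma}
\begin{proof}
Boundedness of $\Psi$ and the last assertion follow from \eqref{Gb}. Conversely, a bounded sequence determines $Y$ recursively at all dyadic points. The remainders $R_{[s,t]}=Y_t-\Gamma_{ts}Y_s$ satisfy
\[
R_{[s,u]}=\Delta_IY+\tfrac12\Gamma_{ut}R_I,\qquad R_{[u,t]}=\tfrac12R_I-\Gamma_{tu}\Delta_IY.
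\]
Let $r_k^m$ be the maximum of $|R_I^{(m)}|$ over intervals of length $r2^{-k}$. Then
\[
r^m_{k+1}\le\tfrac12r^m_k+C2^{-k\gamma(q-m)}+C\sum_{m'>m}2^{-k\gamma(m'-m)}r_k^{m'}.
\]
Since $\gamma(q-m)<1$, descending induction on $m$ gives $r_k^m\le C2^{-k\gamma(q-m)}$.

For dyadic $s<t$, decompose $[s,t]$ into dyadic intervals $[t_j,t_{j+1}]$, at most two of each length. Then
\[
Y_t-\Gamma_{ts}Y_s=\sum_j\Gamma_{t\,t_{j+1}}R_{[t_j,t_{j+1}]}.
\]
Since $q-m'>0$ for all degrees $m'$ that occur, the component of degree $m$ is at most $C(t-s)^{\gamma(q-m)}$. So $Y$ extends uniquely to an element of $\D^q$. All constants are polynomial in the norm of $\X$.
\end{proof}

\end{document}
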